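# A short variational proof of the continuum limit of the lattice quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner, Nakamura and Tadano proved that the square-lattice quantum graph with δ-couplings converges to a Schrödinger operator in the norm resolvent sense. We give a short, self-contained proof. The two Hilbert spaces are glued along their step functions, and averaging shows that the unit balls of the two quadratic forms are close. This implies that the resolvents are close. The proof works under a weaker hypothesis on the potential.

## 1. The theorem

### Setting

Let $\nu\ge1$ and $\ell>0$. Let $\Gamma\subset\mathbb R^\nu$ be the union of the segments joining nearest neighbours in $\ell\mathbb Z^\nu$, and let $\mu$ be $\ell^{\nu-1}/\nu$ times arc length on $\Gamma$. Put
$$\mathcal H=L^2(\mathbb R^\nu),\qquad \mathcal H_1=L^2(\Gamma,\mu).$$
The space $H^1(\Gamma)$ consists of the continuous, edgewise $H^1$ functions with $\varphi,\varphi'\in\mathcal H_1$. For such a function write
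$$\mathcal E(\varphi)=\nu\|\varphi'\|^2=\ell^{\nu-1}\sum_{\text{edges }e}\int_e|\varphi'|^2\,dt .$$

Let $V:\mathbb R^\nu\to\mathbb R$ be continuous and bounded below. Let $H$ and $\nu H_1$ be the self-adjoint operators in $\mathcal H$ and $\mathcal H_1$ associated with the closed forms
$$\|\nabla u\|^2+\int V|u|^2,\qquad\qquad \mathcal E(\varphi)+\ell^\nu\sum_{j\in\ell\mathbb Z^\nu}V(j)|\varphi(j)|^2 .$$
Each form is defined on the $H^1$ functions for which its potential term converges absolutely. Thus $H=-\Delta+V$. Integration by parts shows that $H_1$ acts as $-d^2/dt^2$ on the edges, and that the outward derivatives at a vertex $j$ sum to $\ell V(j)\varphi(j)$.

These are the operators of [ENT]. Two points of convention should be noted.

- The vertex term of the form displayed in [ENT] lacks a factor $\ell^{\nu-1}/\nu$. Our normalisation gives the vertex condition stated and used there.
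- In [ENT], $H$ is given as a self-adjoint operator on $\{u\in H^2:Vu\in L^2\}$. Our $H$ is a self-adjoint extension of that operator, so the two coincide. None of our estimates uses this description of the domain.

### What was known

The approximation was proposed by Exner, Hejčík and Šeba [EHS]. Its convergence was proved in [ENT] under the following hypothesis.

**(A)** For some $M,c_1>0$, the function $(V+M)^{-1}$ is uniformly continuous, and
$$c_1^{-1}(V(x)+M)\le V(y)+M\le c_1(V(x)+M)\quad\text{for }|x-y|\le1 .$$

Theorem 2.1 of [ENT] states that, under (A) and for $z\in\mathbb C\setminus\mathbb R$, there are bounded operators $\Psi:\mathcal H_1\to\mathcal H$ such that both
$$\bigl\|(H-z)^{-1}-\Psi(\nu H_1-z)^{-1}\Psi^*\bigr\|
\quad\text{and}\quad
\bigl\|(\nu H_1-z)^{-1}-\Psi^*(H-z)^{-1}\Psi\bigr\| \tag{1}$$
tend to $0$ as $\ell\to0$.

The proof there, which is the only one I know of, has two stages. It first solves the resolvent equation on every edge and compares the resulting vertex equation with a discrete Schrödinger operator. It then applies the continuum limit theorem of Nakamura and Tadano [NT]. That theorem rests on Fourier estimates for a band-limited orthonormal system, on commutator proofs that $V$ is relatively bounded on the lattice and in the continuum, and on a Schur test.

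The Fourier method was developed further in [CGJ, MNT]. The recent work [CS] on related graph models also uses reduction to the vertices followed by Fourier analysis.

### What is new

We prove the theorem directly, with no edge equations, intermediate discrete resolvent, Fourier analysis, commutators or elliptic regularity. We need only the following hypothesis.

**(B)** For every $N$, the potential $V$ is uniformly continuous on
$$U_N=\{x:\operatorname{dist}(x,\{V\le N\})\le3\}.$$

Hypothesis (A) implies (B). Indeed, under (A) we have $V+M\le c_1^3(N+M)$ on $U_N$, so $V$ is bounded there, and
$$|V(x)-V(y)|=|V(x)+M|\,|V(y)+M|\,\bigl|(V(x)+M)^{-1}-(V(y)+M)^{-1}\bigr| .$$
The converse is false. Every continuous $V$ tending to $+\infty$ satisfies (B), since $U_N$ is then compact, whereas $e^{|x|^2}$ violates (A).

Let $\omega_N$ be the modulus of continuity of $V$ on $U_N$, and let $Q_j=j+[-\ell/2,\ell/2)^\nu$. Define
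$$(\Psi\varphi)(x)=\ell^{-\nu}\int_{\Gamma\cap Q_j}\varphi\,d\mu\qquad(x\in Q_j,\ j\in\ell\mathbb Z^\nu). \tag{2}$$

**Theorem.** *Assume (B), let $z\in\mathbb C\setminus\mathbb R$, and define $\Psi$ by (2). There are $C,\ell_0>0$, depending only on $\nu$, $z$ and $\inf V$, such that both norms in (1) are at most*
$$C\bigl(\ell+N^{-1/2}+\omega_N(2\sqrt\nu\,\ell)\bigr) \tag{3}$$
*for all $\ell\le\ell_0$ and $N\ge\max(1,V(0))$. In particular, both norms tend to $0$ as $\ell\to0$.*

The last assertion follows from (3) by letting first $\ell\to0$ and then $N\to\infty$.

Sections 2–4 contain the whole proof. Apart from basic facts about quadratic forms and $H^1$, the only result used without proof is the Poincaré inequality on a cube. Section 5, which is not needed for the theorem, shows that convergence also holds for the particular identification operator chosen in [ENT].

**Sources of the ideas.** Comparing resolvents inside a common Hilbert space is due to Weidmann; see [PZ]. Interpolation and cell averaging are classical tools for finite-difference eigenvalue bounds [P, W]; see also [BIK]. Metric and discrete graphs are compared at the level of forms in [PS]. Lemma 1 is an instance of the classical duality between convex sets and their support functions. The contribution here is to combine these tools with a single Lipschitz cutoff that handles unbounded potentials.

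## 2. Close energy balls give close resolvents

For a quadratic form $q$, let $K_q=\{w\in\operatorname{dom}q:q(w)\le1\}$ be its *energy ball*. A bounded operator on a closed subspace of a Hilbert space is always extended by zero on the orthogonal complement.

**Lemma 1.** *Let $A\ge1$ and $B\ge1$ be self-adjoint operators in two closed subspaces of a Hilbert space $\mathcal X$, with forms $a$ and $b$. If the Hausdorff distance between $K_a$ and $K_b$ is at most $\delta$, then for $\zeta\notin\mathbb R$*
$$\|(A-\zeta)^{-1}-(B-\zeta)^{-1}\|\le2\delta\,\bigl(1+|\zeta|/|\operatorname{Im}\zeta|\bigr)^2 .$$

*Proof.* The set $K_a$ is the image of the unit ball under $A^{-1/2}$. Hence
$$\|A^{-1/2}f\|=\sup_{u\in K_a}|\langle f,u\rangle|\qquad(f\in\mathcal X),$$
and likewise for $B$. For $\|f\|=1$, the numbers $\|A^{-1/2}f\|$ and $\|B^{-1/2}f\|$ therefore differ by at most $\delta$. They lie in $[0,1]$, so their squares differ by at most $2\delta$. That is, $|\langle f,(A^{-1}-B^{-1})f\rangle|\le2\delta$, and self-adjointness gives $\|A^{-1}-B^{-1}\|\le2\delta$.

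Put $R_A=(A-\zeta)^{-1}$ and $R_B=(B-\zeta)^{-1}$. Since $(1+\zeta R_A)A^{-1}=R_A$ and $B^{-1}(1+\zeta R_B)=R_B$, we have
$$R_A-R_B=(1+\zeta R_A)(A^{-1}-B^{-1})(1+\zeta R_B).$$
The claim follows. ∎

## 3. Step functions

The set $\Gamma\cap Q_j$ consists of $2\nu$ half-edges, so
$$\mu(\Gamma\cap Q_j)=\ell^\nu=|Q_j| .$$
A function that is constant on each cube $Q_j$ therefore has the same norm in $\mathcal H$ as in $\mathcal H_1$. We regard the space $\mathcal S$ of square-integrable step functions of this kind as a subspace of both. Then $\mathcal H$ and $\mathcal H_1$ are closed subspaces of
$$\mathcal X=\mathcal S\oplus(\mathcal H\ominus\mathcal S)\oplus(\mathcal H_1\ominus\mathcal S).$$

Let $P$ be the orthogonal projection onto $\mathcal S$. On $\mathcal H$ it averages over the cubes $Q_j$, and on $\mathcal H_1$ it averages over the sets $\Gamma\cap Q_j$. Thus $\Psi=P|_{\mathcal H_1}$ projects $\mathcal H_1$ orthogonally into $\mathcal H$, and $\Psi^*=P|_{\mathcal H}$ projects $\mathcal H$ orthogonally into $\mathcal H_1$.

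For a function $g$ defined at the vertices, let $[g]$ be the step function equal to $g(j)$ on $Q_j$. For $s\in\mathcal S$, let $Is$ be the function on $\Gamma$ that is affine on each edge and satisfies $[Is]=s$. By convexity, $\|Is\|\le\|s\|$.

On $\mathcal H$, define difference quotients and moving averages in the coordinate directions $e_k$ by
$$D_kv(x)=\frac{v(x+\ell e_k)-v(x)}{\ell},\qquad J_kv(x)=\frac1\ell\int_0^\ell v(x+te_k)\,dt .$$
Put $J=J_1\cdots J_\nu$ and $\|Dv\|^2=\sum_k\|D_kv\|^2$. The $J_k$ are contractions. They commute with each other and with derivatives, and $\partial_kJ_k=D_k$.

The next lemma says that passing to or from step functions moves a function very little and does not increase its kinetic energy.

**Lemma 2.** *For $\varphi\in H^1(\Gamma)$, $u\in H^1(\mathbb R^\nu)$ and $s\in\mathcal S$,*
$$\|\varphi-[\varphi]\|\le\ell\,\mathcal E(\varphi)^{1/2},\qquad \|D[\varphi]\|^2\le\mathcal E(\varphi),\qquad \mathcal E(Is)=\|Ds\|^2; \tag{4}$$
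$$\|u-Pu\|\le\ell\|\nabla u\|,\qquad \|DPu\|\le\|\nabla u\|; \tag{5}$$
$$\|s-Js\|\le\sqrt\nu\,\ell\|Ds\|,\qquad \|\nabla Js\|\le\|Ds\|. \tag{6}$$

*Proof.* (4) On a half-edge $h$ starting at $j$, Cauchy–Schwarz gives $|\varphi-\varphi(j)|^2\le\frac\ell2\int_h|\varphi'|^2dt$. Integrating and summing gives the first bound. Similarly,
$$\|D[\varphi]\|^2=\ell^{\nu-2}\sum_{\text{edges }jn}|\varphi(n)-\varphi(j)|^2\le\mathcal E(\varphi),$$
with equality if $\varphi$ is affine on each edge.

(5) The first bound is the Poincaré inequality on each cube, whose optimal constant is $\ell/\pi$. Since $P$ commutes with lattice translations, $D_kPu=PD_ku=PJ_k\partial_ku$. This gives the second bound.

(6) For $0\le t\le\ell$, the value $s(x+te_k)$ equals either $s(x)$ or $s(x+\ell e_k)$. Hence $|J_ks-s|\le\ell|D_ks|$. Telescoping gives
$$\|Js-s\|\le\sum_k\|J_ks-s\|\le\sqrt\nu\,\ell\|Ds\| .$$
The second bound follows from $\partial_kJs=\bigl(\prod_{i\ne k}J_i\bigr)D_ks$. ∎

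## 4. Proof of the theorem

Unmarked integrals are over $\mathbb R^\nu$. Write $\eta=N^{-1/2}\le1$ and $\omega=\omega_N(2\sqrt\nu\,\ell)$.

### Step 1. The forms

Choose $m\ge1$ with $W:=V+m\ge2$, and let $\ell\le\ell_0:=1/(12m\sqrt\nu)$. The forms of $A=H+m$ and $B=\nu H_1+m$ are
$$a(u)=\|\nabla u\|^2+\int W|u|^2,\qquad b(\varphi)=b_0(\varphi)+m\bigl(\|\varphi\|^2-\|[\varphi]\|^2\bigr),$$
where
$$b_0(\varphi)=\mathcal E(\varphi)+\int[W]\,|[\varphi]|^2 .$$
By (4),
$$\bigl|\|\varphi\|^2-\|[\varphi]\|^2\bigr|\le 2\ell\,\mathcal E(\varphi)^{1/2}\|[\varphi]\|+\ell^2\mathcal E(\varphi)\le3\ell\,b_0(\varphi).$$
Since $\|[\varphi]\|^2\le\frac12b_0(\varphi)$ and $3m\ell\le\frac14$, it follows that
$$|b(\varphi)-b_0(\varphi)|\le3m\ell\,b_0(\varphi),\qquad \|\varphi\|^2\le\tfrac34b_0(\varphi)\le b(\varphi). \tag{7}$$
Thus $B\ge1$, and clearly $A\ge1$. We now compare $K_a$ with $K_{b_0}$.

### Step 2. The cutoff

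Put
$$d(x)=\operatorname{dist}(x,\{V\le N\}),\qquad \chi=\min\bigl(1,(2-d)_+\bigr),\qquad F=\{d\ge1\}.$$
The function $\chi$ is $1$-Lipschitz, takes values in $[0,1]$, and equals $1$ off the closed set $F$. Hence, for $v\in H^1(\mathbb R^\nu)$,
$$\|v-\chi v\|\le\|1_Fv\|,\qquad\|\nabla(\chi v)\|\le\|\nabla v\|+\|1_Fv\| . \tag{8}$$

For $y\in[0,\ell]^\nu$ we have $[W](x+y)=W(j)$ for a vertex $j$ with $|x-j|\le2\sqrt\nu\,\ell<1$. If $x\in F$, neither $x$ nor $j$ lies in $\{V\le N\}$. If $\chi(x)\ne0$, both lie in $U_N$. So for all $y\in[0,\ell]^\nu$,
$$W(x)\ge N\ \text{ and }\ [W](x+y)\ge N\qquad\text{if }x\in F, \tag{9}$$
$$\bigl|W(x)-[W](x+y)\bigr|\le\omega\qquad\text{if }\chi(x)\ne0. \tag{10}$$

### Step 3. From the continuum to the graph

Let $a(u)\le1$, and put
$$s=P(\chi u),\qquad\varphi=Is .$$
By (9), $\|1_Fu\|\le\eta$. Hence (4), (5) and (8) give
$$\mathcal E(\varphi)^{1/2}=\|Ds\|\le\|\nabla(\chi u)\|\le\|\nabla u\|+\eta\le2 .$$
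Jensen's inequality on each cube, followed by (10) with $y=0$, gives
$$\int[W]|s|^2\le\int[W]|\chi u|^2\le\int W|u|^2+\omega .$$
Adding the kinetic and potential bounds, and using (8), (5) and (4) for the distance, we obtain
$$b_0(\varphi)\le1+3\eta+\omega,\qquad
\|u-\varphi\|\le\|u-\chi u\|+\|\chi u-s\|+\|s-\varphi\|\le\eta+4\ell . \tag{11}$$

### Step 4. From the graph to the continuum

Let $b_0(\varphi)\le1$, and put
$$s=[\varphi],\qquad v=Js,\qquad u=\chi v .$$
By Jensen's inequality,
$$|v(x)|^2\le\ell^{-\nu}\int_{[0,\ell]^\nu}|s(x+y)|^2\,dy .$$
Multiply this by $N1_F(x)$, or by $\chi(x)^2W(x)$, and integrate in $x$. By (9) and (10) respectively,
$$N\|1_Fv\|^2\le\int[W]|s|^2\le1,\qquad\int W|u|^2\le\int[W]|s|^2+\omega .$$
Thus $\|1_Fv\|\le\eta$, and (8), (6) and (4) give $\|\nabla u\|\le\mathcal E(\varphi)^{1/2}+\eta$. As before, we obtain
$$a(u)\le1+3\eta+\omega,\qquad
\|\varphi-u\|\le\|\varphi-s\|+\|s-v\|+\|v-u\|\le(1+\sqrt\nu)\ell+\eta . \tag{12}$$

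### Step 5. Conclusion

Each of the forms $q=a,b_0,b$ dominates $\|\cdot\|^2$. So if $q(w)\le1+t$ with $t\ge0$, then $w/(1+t)$ lies in $K_q$ and is within distance $t$ of $w$.

By (11) and (12), the Hausdorff distance between $K_a$ and $K_{b_0}$ is therefore at most $(3+\sqrt\nu)\ell+4\eta+\omega$. By (7), the distance between $K_{b_0}$ and $K_b$ is at most $4m\ell$. Lemma 1 with $\zeta=z+m$ now gives
$$\bigl\|(H-z)^{-1}-(\nu H_1-z)^{-1}\bigr\|_{\mathcal B(\mathcal X)}\le C(\ell+\eta+\omega). \tag{13}$$
Up to sign, the two operators in (1) are the compressions of this difference to $\mathcal H$ and to $\mathcal H_1$. This proves the theorem. ∎

## 5. Complements

### The identification operator of [ENT]

The operator used in [ENT] is $\widetilde\Psi=\Phi I^*$. Here $\Phi:\mathcal S\to\mathcal H$ is the isometry
$$\Phi s=\sum_j s(j)\,\theta\bigl((\cdot-j)/\ell\bigr),$$
and $\theta$ is a Schwartz function with orthonormal integer translates. The conditions imposed in [NT] imply $|\int\theta|=1$.

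**Proposition.** *Under (B), both norms in (1) also tend to $0$ with $\widetilde\Psi$ in place of $\Psi$.*

*Proof.* A constant phase cancels in (1), so we may assume $\int\theta=1$. For $s\in\mathcal S$,
$$\Phi^*s=\sum_{n\in\mathbb Z^\nu}\gamma_n\,s(\cdot+\ell n),\qquad\gamma_n=\int_{n+[-1/2,1/2)^\nu}\overline\theta .$$
We have $\sum\gamma_n=1$ and $\sum|n||\gamma_n|<\infty$. Hence, for $u\in H^1(\mathbb R^\nu)$,
$$\|\Phi^*Pu-Pu\|\le\sum_n|\gamma_n|\,\|u(\cdot+\ell n)-u\|\le C\ell\|\nabla u\| .$$

Regard $T=\widetilde\Psi^*=I\Phi^*$ as a contraction on $\mathcal X$. Write
$$Tu-u=T(u-Pu)+I(\Phi^*Pu-Pu)+(IPu-Pu)+(Pu-u).$$
The last estimate, (4) and (5) give $\|Tu-u\|\le C\ell\|\nabla u\|$. Since $T$ is a contraction, we also have
$$\|T^*u-u\|^2\le2\operatorname{Re}\langle u,u-Tu\rangle\le C\ell\|u\|\|\nabla u\| .$$

Both $R=(H-z)^{-1}$ and $R^*$ map $\mathcal H$ boundedly into the form domain of $H$, and hence into $H^1(\mathbb R^\nu)$. So each of $TR$, $T^*R$, $RT$ and $RT^*$ differs from $R$ by $o(1)$ in norm. The same then holds for $TRT^*$ and $T^*RT$.

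Put $R_1=(\nu H_1-z)^{-1}$. By (13), $\|R-R_1\|\to0$. Therefore $\|R-T^*R_1T\|\to0$ and $\|R_1-TRT^*\|\to0$, as claimed. ∎

### Spectra

The proof gives $\|A^{-1}-B^{-1}\|\to0$ for two positive contractions on one space. Their spectra therefore approach each other in Hausdorff distance. Extension by zero does not change these spectra, because $A$ and $B$ are unbounded.

Polynomial approximation gives $\|g(A^{-1})-g(B^{-1})\|\to0$ for every $g\in C[0,1]$. Hence the spectral projections converge in norm for every bounded interval whose endpoints lie outside $\sigma(H)$. These spectral conclusions of [ENT] thus hold under (B).

### Rates

The main theorem of [ENT] asserts no rate. Its proof, combined with [NT], gives $O(\ell^\beta)$ for all $\beta<\alpha$ when (A) holds and $(V+M)^{-1}$ is uniformly $\alpha$-Hölder, $0<\alpha\le1$.

For bounded, uniformly $\alpha$-Hölder $V$, letting $N\to\infty$ in (3) gives the endpoint rate $O(\ell^\alpha)$. For unbounded $V$, the rate obtained from (3) can be weaker than the earlier one, and no improvement is claimed in that case.
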